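\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\red}{\mathit{HF}_{\mathrm{red}}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\title{Floer Homology of Random Heegaard Splittings via Dehn Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2010, J. Maher proved that a random Heegaard splitting has high distance and therefore gives a hyperbolic 3-manifold. We use Dehn twists about separating curves to show that this manifold is also not an L-space. In every genus $g\geq 2$, a random walk of length $n$ produces an L-space with probability $O(n^{-1/2})$. Moreover, the rank of the reduced Floer homology typically exceeds the order of the first homology by a factor of order at least $\sqrt n$. We also show that, with probability tending to one, the fundamental group has an irreducible $SU(2)$ representation.
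\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of Heegaard splittings is an attempt to read the topology of a 3-manifold from its gluing map. Hempel's distance \cite{He} does this well for essential surfaces and for hyperbolicity, and Dehn twists give a concrete way to control it. Extending work of Casson and Gordon, Yoshizawa \cite{Yo} showed that twisting many times about a curve far from both disk sets produces a splitting of high distance, and determined that distance to within 2.

Dunfield and Thurston \cite{DT} asked what happens for a typical gluing map. Fix handlebodies $V$ and $W$ with common boundary $\Sigma$ of genus $g\geq2$, and a probability measure $\mu$ on the mapping class group $\Mod(\Sigma)$. Let $w_n$ be a product of $n$ independent elements with law $\mu$, and let $M_n$ be obtained by gluing $V$ to $W$ via $w_n$. They proved that, for random walks on the whole mapping class group, $M_n$ is a rational homology sphere with probability tending to one. Two later results are stated below. Here $D(H)$ is the set of meridians of a handlebody $H$, and a subgroup is \emph{complete} if the fixed points of its pseudo-Anosov elements are dense in the space of projective measured laminations.

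\begin{thm}\label{thm:maher}
\textnormal{(Maher \cite{Ma}).} Suppose $\mu$ has finite support, and this support generates a complete subgroup as a semigroup. Then for every handlebody $H$ with boundary $\Sigma$ there is $c>0$ such that $d(D(H),w_nD(H))\geq cn$ with probability tending to one.
\end{thm}

\begin{thm}
\textnormal{(Lubotzky-Maher-Wu \cite{LMW}).} For all integers $g\geq2$ and $k$, there are infinitely many hyperbolic integer homology spheres of Heegaard genus $g$ and Casson invariant $k$.
\end{thm}

The second theorem is proved by following the Casson invariant along a random walk in the Torelli group. By the first, together with \cite{He} and geometrization, $M_n$ is typically hyperbolic.

Hyperbolic rational homology spheres are further divided by Floer homology. A rational homology sphere $Y$ is an \emph{L-space} if its reduced Heegaard Floer homology $\red(Y)$ vanishes. An L-space has no co-orientable taut foliation \cite{OS3}. The L-space conjecture \cite{BGW,Ju} predicts that every other irreducible rational homology sphere has one, and has left-orderable fundamental group. Both types are common among small examples: in Dunfield's census \cite{Du} of about 300,000 hyperbolic rational homology spheres, roughly half are L-spaces. To our knowledge, it was not known which type is generic. We answer this question, along with the corresponding question for $SU(2)$ representations.

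Call $\mu$ \emph{admissible} if the semigroup generated by its support is a group containing the Dehn twists about all separating curves. This group may be $\Mod(\Sigma)$, for example, or the Torelli group. The following theorem is proved in Section \ref{sec:main}. It needs no assumption on the moments of $\mu$.

\begin{thm}\label{thm:A}
Let $g\geq2$ and let $\mu$ be admissible. There is a constant $C$ such that, for all $n\geq1$ and $t\geq0$,
$$\Prob\Big(b_1(M_n)=0\ \text{ and }\ \dim\red(M_n)\leq t\,|H_1(M_n;\Z)|\Big)\leq\frac{C(1+t)}{\sqrt n}.$$
In particular, $M_n$ is an L-space with probability at most $C/\sqrt n$.
\end{thm}

As a second application of twisting, we prove the following in Section \ref{sec:km}.

\begin{thm}\label{thm:B}
Let $g\geq2$ and let $\mu$ be admissible with finite support. With probability tending to one, $\pi_1(M_n)$ has an irreducible representation in $SU(2)$.
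\end{thm}

In both proofs we freeze all of the random word except for some Dehn twists about separating curves, and then vary those twists. The estimates that we need must hold however complicated the frozen part is. For Theorem \ref{thm:A}, we find finitely many separating curves such that, in \emph{every} genus $g$ splitting of a rational homology sphere, twisting about one of them changes the Casson-Walker invariant by more than the correction terms can absorb. For Theorem \ref{thm:B}, Hempel distance supplies the hypothesis for an argument of Kronheimer and Mrowka \cite{KM1}.

The effect of separating twists on the Casson invariant was worked out by Morita \cite{Mo}, and its use for random walks is due to \cite{LMW}. Hedden and Mark \cite{HM} showed that twisting about the binding of an open book forces Floer homology to be large. Our results do not produce taut foliations, and we discuss this at the end of the paper.

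\section{Separating Curves and Linking Forms}

From now on $\Sigma$ is a closed oriented surface of genus $g\geq2$. We write $\mcH=H_1(\Sigma;\R)$ and let $\omega$ be the intersection form.

\begin{defin}
A \emph{transverse pair} is a pair $\mcL=(L_1,L_2)$ of Lagrangian subspaces with $\mcH=L_1\oplus L_2$. Writing $x=x_1+x_2$ in this decomposition, set
$$\ell_{\mcL}(x,y)=\omega(x_2,y),\qquad a_{\mcL}(x,y)=\ell_{\mcL}(x,x)\ell_{\mcL}(y,y)-\ell_{\mcL}(x,y)\ell_{\mcL}(y,x).$$
\end{defin}

Note that $\ell_{\mcL}(x,y)-\ell_{\mcL}(y,x)=\omega(x,y)$, and that $a_{\mcL}$ is a homogeneous polynomial of degree two in each of $x$ and $y$.

\begin{defin}
A \emph{genus one curve} is a curve $\gamma\subset\Sigma$ together with a one-holed torus $R\subset\Sigma$ that it bounds. We set $a_{\mcL}(\gamma)=a_{\mcL}(x,y)$, where $x,y$ is any basis of $H_1(R;\Z)$.
\end{defin}

Every pair of integral classes with $\omega(x,y)=1$ arises in this way, since such a pair is represented by two curves that meet once (see \cite{FM}).

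For a handlebody $V$ with boundary $\Sigma$, let $L_V$ be the kernel of $\mcH\to H_1(V;\R)$. Then $V\cup_\Sigma W$ is a rational homology sphere exactly when $(L_V,L_W)$ is a transverse pair.

\begin{lem}\label{lem:alex}
Suppose $Y=V\cup_\Sigma W$ is a rational homology sphere, and let $\mcL=(L_V,L_W)$. Then a genus one curve $\gamma$, viewed as a knot in $Y$, has normalized Alexander polynomial
$$\Delta_\gamma(t)=1+a_{\mcL}(\gamma)\,(t-2+t^{-1}).$$
In particular $\frac12\Delta_\gamma''(1)=a_{\mcL}(\gamma)$.
\end{lem}
\begin{proof}
Let $x,y$ be cycles in $\Sigma$, and let $y^+$ be $y$ pushed slightly into $W$. The class $x_1$ bounds a real chain in $V$, which misses $y^+$. The class $x_2$ bounds a real chain in $W$, which we may take to be a product in a collar containing $y^+$. So the linking number of $x$ and $y^+$ is $\omega(x_2,y)$, up to a sign that depends only on conventions.

It follows that the rational Seifert matrix $A$ of $R$ is, up to sign, the matrix of $\ell_{\mcL}$ on $H_1(R)$. Thus $\det A=a_{\mcL}(\gamma)$ and $A_{12}-A_{21}=\pm1$. Expanding $\Delta_\gamma(t)=\det(t^{1/2}A-t^{-1/2}A^T)$ gives the formula.
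\end{proof}

We want to make $|a_{\mcL}(\gamma)|$ large using a fixed finite list of curves. The space of transverse pairs is not compact, so we first need a lower bound that is independent of $\mcL$. Fix a symplectic basis of $\mcH$. It identifies $\mcH$ with $\mathbb{C}^g$ and so gives $\mcH$ a Euclidean norm.

\begin{lem}\label{lem:isotropic}
For every transverse pair $\mcL$ there are unit vectors $x,z\in\mcH$ with $\omega(x,z)=0$ and $|a_{\mcL}(x,z)|\geq\frac14$.
\end{lem}
\begin{proof}
The unitary group acts transitively on Lagrangian subspaces. So there is an orthonormal symplectic basis $e_1,f_1,\dots,e_g,f_g$ such that the $e_i$ span $L_1$. Then $L_2$ is the graph of a symmetric matrix over the span of the $f_i$. After applying one orthogonal matrix to both the $e_i$ and the $f_i$, we may assume that $L_2$ is spanned by vectors $f_i+s_ie_i$ with $s_i\in\R$.

The planes spanned by the pairs $e_i,f_i$ are now mutually orthogonal for both $\omega$ and $\ell_{\mcL}$. For $v=ue_i+tf_i$ we have
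$$\ell_{\mcL}(v,v)=\omega(tf_i+ts_ie_i,\,ue_i+tf_i)=s_it^2-tu.$$
Take $t=1/\sqrt2$ and $u=\pm t$, with the sign chosen so that the two terms do not cancel. This gives a unit vector $v_i$ in the $i$th plane with $|\ell_{\mcL}(v_i,v_i)|\geq\frac12$. Since $g\geq2$, we can take $x=v_1$ and $z=v_2$.
\end{proof}

\begin{prop}\label{prop:family}
For every $A>0$ there are genus one curves $\gamma_1,\dots,\gamma_J$ such that
$$\max_j|a_{\mcL}(\gamma_j)|\geq A$$
for every transverse pair $\mcL$.
\end{prop}
\begin{proof}
Let $\mathcal B$ be the finite dimensional space of polynomials on $\mcH\times\mcH$ that are homogeneous of degree two in each variable. For $b\in\mathcal B$, let $\|b\|$ be the maximum of $|b(x,z)|$ over unit vectors with $\omega(x,z)=0$. This is a seminorm, and $\|a_{\mcL}\|\geq\frac14$ by Lemma \ref{lem:isotropic}.

Consider the integral pairs $(x,z)$ with $x$ primitive and $\omega(x,z)=0$. If $b$ vanishes on all of these, then by homogeneity it vanishes on all rational pairs with $\omega(x,z)=0$. Such pairs are dense among the real ones, so $\|b\|=0$. As $\mathcal B$ is finite dimensional, we can therefore choose finitely many of the integral pairs, say $(x^i,z^i)$, such that $\max_i|b(x^i,z^i)|$ and $\|b\|$ vanish on the same subspace. The two seminorms are then equivalent. Hence there is $c>0$ such that
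$$\max_i|a_{\mcL}(x^i,z^i)|\geq c\quad\text{for all }\mcL.$$

Choose integral classes $y^i$ with $\omega(x^i,y^i)=1$, and an integer $r$ with $r^2c\geq2A$. Each of the pairs
$$(x^i,y^i-rz^i),\qquad(x^i,y^i),\qquad(x^i,y^i+rz^i)$$
has intersection number 1, so it comes from a genus one curve. Let $\gamma_1,\dots,\gamma_J$ be these curves. Since $a_{\mcL}$ is quadratic in its second variable,
$$a_{\mcL}(x^i,y^i+rz^i)+a_{\mcL}(x^i,y^i-rz^i)-2a_{\mcL}(x^i,y^i)=2r^2a_{\mcL}(x^i,z^i).$$
For some $i$ the right side has absolute value at least $4A$. So one of the three values of $a_{\mcL}$ on the left has absolute value at least $A$.
\end{proof}

\section{Dehn Twists and Correction Terms}

\begin{defin}
For $f\in\Mod(\Sigma)$ and a handlebody $W$ with boundary $\Sigma$, let $fW$ be the handlebody with boundary $\Sigma$ whose meridians are the images under $f$ of the meridians of $W$. Let $\tau_\gamma$ denote the Dehn twist about $\gamma$.
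\end{defin}

\begin{rmk}\label{rmk:surgery}
We choose the direction of twisting so that $V\cup_\Sigma\tau_\gamma^kW$ is the result of $1/k$ surgery on $\gamma\subset V\cup_\Sigma W$, with respect to the framing given by $\Sigma$. When $\gamma$ is separating, this framing is the Seifert framing, and $\tau_\gamma$ acts trivially on $\mcH$.
\end{rmk}

We use Floer homology with rational coefficients. An L-space over $\Z$ or over any field is an L-space over $\Q$, so Theorem \ref{thm:A} covers each of these definitions. For a rational homology sphere $Y$, the group $\red(Y)$ has a canonical $\Z/2$ grading, and each $\spinc$ structure $\fs$ has a correction term $d(Y,\fs)\in\Q$ \cite{OS1}.

\begin{defin}
For an oriented rational homology sphere $Y$, set
$$\Phi(Y)=\frac{\chi(\red(Y))}{|H_1(Y;\Z)|},\qquad\bar d(Y)=\frac1{|H_1(Y;\Z)|}\sum_{\fs\in\spinc(Y)}d(Y,\fs).$$
\end{defin}

Clearly
\begin{equation}\label{eq:dim}
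\dim\red(Y)\geq|\Phi(Y)|\,|H_1(Y;\Z)|.
\end{equation}

We need three known results. Let $\lambda$ be the Casson-Walker invariant, normalized to agree with Casson's invariant on integer homology spheres. The first result is due to Ozsv\'ath and Szab\'o \cite{OS1} for integer homology spheres and to Rustamov \cite{Ru} in general (see also \cite{NW}).

\begin{thm}\label{thm:rustamov}
\textnormal{(Ozsv\'ath-Szab\'o, Rustamov).} Every oriented rational homology sphere $Y$ satisfies $\Phi(Y)=\lambda(Y)+\frac12\bar d(Y)$.
\end{thm}

\begin{thm}\label{thm:walker}
\textnormal{(Walker \cite{Wa}).} Let $K$ be a null-homologous knot in a rational homology sphere $Y$, and let $Y'$ be the result of $+1$ surgery on $K$. Then $\lambda(Y')-\lambda(Y)=\frac12\Delta_K''(1)$, where $\Delta_K$ is symmetric and $\Delta_K(1)=1$.
\end{thm}

A closed 3-manifold $N$ with $b_1(N)\leq2$ has standard $\mathit{HF}^\infty$ (\cite{OS2}, Theorem 10.1). So each torsion $\spinc$ structure $\ft$ on $N$ has a bottom correction term $d_b(N,\ft)$. This invariant is additive under connected sum \cite{LR}. On a rational homology sphere it equals $d$, which changes sign with the orientation.

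\begin{thm}\label{thm:OS}
\textnormal{(Ozsv\'ath-Szab\'o \cite{OS1}, Theorem 9.15).} Let $X$ be a compact oriented smooth 4-manifold with negative semidefinite intersection form and connected boundary $N$. Suppose $N$ has standard $\mathit{HF}^\infty$ and $H^1(X;\Z)\to H^1(N;\Z)$ is zero. If $\fs\in\spinc(X)$ restricts to a torsion structure $\ft$ on $N$, then
$$c_1(\fs)^2+b_2^-(X)\leq4d_b(N,\ft)+2b_1(N).$$
\end{thm}

The next lemma follows the method by which Ozsv\'ath and Szab\'o bound correction terms of surgeries on knots in $S^3$. What matters here is that the constant does not depend on $Y$.

\begin{lem}\label{lem:dbound}
There is a universal constant $C_0$ with the following property. Suppose $K$ bounds a genus one Seifert surface in a rational homology sphere $Y$, and $Y'$ is the result of $+1$ surgery on $K$. Then $|\bar d(Y')-\bar d(Y)|\leq C_0$.
\end{lem}
\begin{proof}
Let $U$ be the trace of the surgery, so that $\partial U=Y'\sqcup-Y$. The Seifert surface and the core of the 2-handle give a torus $T$ in the interior of $U$ with $T\cdot T=1$. We have $H_1(U;\Q)=0$, and $[T]$ spans $H_2(U;\Q)$.

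The cobordism $U$ is obtained from either end by attaching one 2-handle. So each of the maps $H^2(U;\Z)\to H^2(Y;\Z)$ and $H^2(U;\Z)\to H^2(Y';\Z)$ is onto and has cyclic kernel. The Poincar\'e dual of $T$ lies in both kernels and evaluates to 1 on $T$, so it generates both. Therefore extending over $U$ and restricting to $Y'$ defines a bijection $\fs\mapsto\fs'$ from $\spinc(Y)$ to $\spinc(Y')$. It suffices to bound $|d(Y',\fs')-d(Y,\fs)|$.

Let $B$ be the boundary of a tubular neighborhood $N(T)$. This is the circle bundle over the torus with Euler number 1, and $b_1(B)=2$. The map $H^2(N(T);\Z)\to H^2(B;\Z)$ is zero. So all $\spinc$ structures on $N(T)$ restrict to the same torsion structure $\ft$ on $B$.

Remove from $U$ the interior of $N(T)$, and then neighborhoods of two arcs that join the three boundary components. The result is a 4-manifold $X$ with
$$\partial X=Y'\,\#\,(-Y)\,\#\,(-B).$$
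Removing the arcs does not affect $H_1$. Since $H_1(B;\Q)\to H_1(T;\Q)$ is an isomorphism and $H_1(U;\Q)=0$, the Mayer-Vietoris sequence gives $H_1(X;\Q)=0$. A class in $H_2(X;\Q)$ has zero intersection with $T$, so it vanishes in $H_2(U;\Q)$. Hence the intersection form of $X$ is zero.

Now extend $\fs$ over $U$ and restrict it to $X$. Theorem \ref{thm:OS} applies to both $X$ and $-X$, and in both cases the left side of the inequality is zero. We obtain
\begin{align*}
0&\leq d(Y',\fs')-d(Y,\fs)+d_b(-B,\ft)+1,\\
0&\leq d(Y,\fs)-d(Y',\fs')+d_b(B,\ft)+1.
\end{align*}
So we can take $C_0=1+|d_b(B,\ft)|+|d_b(-B,\ft)|$.
\end{proof}

Combining these results gives the statement on which Theorem \ref{thm:A} rests.

\begin{prop}\label{prop:monotone}
There are genus one curves $\gamma_1,\dots,\gamma_J$ with the following property. For every transverse pair $\mcL$ there are an index $j$ and a sign $\sigma\in\{\pm1\}$ such that
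$$\sigma\Big(\Phi(V\cup_\Sigma\tau_{\gamma_j}^qW)-\Phi(V\cup_\Sigma W)\Big)\geq q$$
for all $q\geq1$ and all handlebodies $V,W$ with $(L_V,L_W)=\mcL$.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:family} with $A=1+C_0/2$. Given $\mcL$, choose $j$ with $|a_{\mcL}(\gamma_j)|\geq A$, and let $\sigma$ be the sign of $a_{\mcL}(\gamma_j)$. Set $Y=V\cup_\Sigma W$ and $Y'=V\cup_\Sigma\tau_{\gamma_j}W$. By Remark \ref{rmk:surgery}, Theorems \ref{thm:rustamov} and \ref{thm:walker}, and Lemma \ref{lem:alex},
$$\Phi(Y')-\Phi(Y)=a_{\mcL}(\gamma_j)+\tfrac12\big(\bar d(Y')-\bar d(Y)\big).$$
By Lemma \ref{lem:dbound}, the last term has absolute value at most $C_0/2$. This proves the case $q=1$. Twisting about $\gamma_j$ does not change $L_W$, so the general case follows by applying this case $q$ times.
\end{proof}

\section{Random Heegaard Splittings and Hempel Distance}

Fix handlebodies $V$ and $W$ with boundary $\Sigma$, and an admissible measure $\mu$. We write $\mu^{*n}$ for the law of $w_n$, and we set $M_n=V\cup_\Sigma w_nW$. Note that for mapping classes $u,f,v$ there is an orientation-preserving homeomorphism
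\begin{equation}\label{eq:shift}
V\cup_\Sigma ufvW\ \cong\ u^{-1}V\cup_\Sigma f(vW).
\end{equation}

\begin{lem}\label{lem:powers}
Let $\tau_1,\dots,\tau_J$ be Dehn twists about separating curves. There are $p,q\geq1$ such that the support of $\mu^{*p}$ contains the identity and each $\tau_j^q$.
\end{lem}
\begin{proof}
Since $\mu$ is admissible, the identity lies in the support of $\mu^{*q}$ for some $q\geq1$, and $\tau_j$ lies in the support of $\mu^{*b_j}$ for some $b_j\geq1$. Then $\tau_j^q$ lies in the support of $\mu^{*qb_j}$. Multiplying by copies of the identity shows that $p=q\max_jb_j$ works.
\end{proof}

\begin{defin}\label{def:special}
Let $\upsilon$ be a probability measure whose support is a finite subset of the support of $\mu^{*L}$. Then
$$\mu^{*L}=\delta\upsilon+(1-\delta)\nu$$
for some $0<\delta<1$ and some probability measure $\nu$. So the product of a block of $L$ consecutive steps can be sampled as follows. With probability $\delta$, declare the block \emph{special} and draw the product from $\upsilon$. Otherwise draw it from $\nu$. Disjoint blocks are sampled independently.
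\end{defin}

The next lemma is Erd\H{o}s's argument for the Littlewood-Offord problem \cite{Er}. It does not require the function to be linear.

\begin{lem}\label{lem:erdos}
Let $F\colon\{0,1\}^m\to\R$ with $m\geq1$. Suppose that for each $i$ there is a sign $\sigma_i$ such that changing the $i$th coordinate from 0 to 1 always increases $\sigma_iF$ by at least 1. Then for uniformly random $\epsilon$ and every $t\geq0$,
$$\Prob(|F(\epsilon)|\leq t)\leq\frac{2t+1}{\sqrt m}.$$
\end{lem}
\begin{proof}
After exchanging 0 and 1 in some coordinates, we may assume that every $\sigma_i$ is positive. The preimage of a half-open interval of length 1 is then an antichain. By Sperner's theorem it has at most $\binom m{\lfloor m/2\rfloor}\leq2^m/\sqrt m$ elements. At most $2t+1$ such intervals are needed to cover $[-t,t]$.
\end{proof}

Hempel distance enters through the following notion.

\begin{defin}
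Let $d(\cdot,\cdot)$ denote distance in the curve complex of $\Sigma$. An essential curve $\gamma$ is \emph{diskbusting} on a handlebody $H$ if $d(\gamma,D(H))\geq2$, that is, if $\gamma$ cannot be isotoped off any meridian of $H$.
\end{defin}

\begin{lem}\label{lem:diskbusting}
Suppose $\mu$ has finite support, and fix an essential curve $\gamma$. With probability tending to one, $\gamma$ is diskbusting on both $w_n^{-1}V$ and $w_nW$.
\end{lem}
\begin{proof}
The twists about separating curves generate a normal subgroup that contains pseudo-Anosov elements. The action of $\Mod(\Sigma)$ on projective measured laminations is minimal, so any group containing this subgroup is complete. Thus Theorem \ref{thm:maher} applies. By the triangle inequality,
\begin{align*}
d(\gamma,w_nD(W))&\geq d(D(W),w_nD(W))-d(\gamma,D(W)),\\
d(\gamma,w_n^{-1}D(V))=d(w_n\gamma,D(V))&\geq d(w_nD(V),D(V))-d(\gamma,D(V)).
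\end{align*}
Both right sides tend to infinity in probability.
\end{proof}

\section{Main Theorems}\label{sec:main}

We can now prove that L-spaces are rare.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\gamma_1,\dots,\gamma_J$ be the curves of Proposition \ref{prop:monotone}, and let $\tau_j=\tau_{\gamma_j}$. Choose $p$ and $q$ as in Lemma \ref{lem:powers}. Let $\upsilon$ be the law of
$$\tau_1^{q\epsilon_1}\tau_2^{q\epsilon_2}\cdots\tau_J^{q\epsilon_J},$$
where $\epsilon_1,\dots,\epsilon_J$ are independent and uniform in $\{0,1\}$. Its support is contained in that of $\mu^{*pJ}$.

By enlarging $C$, we may assume that $n\geq pJ$. Divide the walk into $N=\lfloor n/(pJ)\rfloor$ blocks of length $pJ$ and a remainder, and sample the blocks as in Definition \ref{def:special}. Let $m$ be the number of special blocks. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\Prob(m<\delta N/2)\leq\frac4{\delta N}.
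\end{equation}

Condition on the set of special blocks, on the products of all other blocks, and on the remainder. Suppose that $m\geq\delta N/2$. What is still random is a family of independent uniform bits $\epsilon_{i,j}$, where $1\leq i\leq m$ indexes the special blocks and $1\leq j\leq J$.

Each $\tau_j$ acts trivially on $\mcH$, so $b_1(M_n)$ does not depend on these bits. If $b_1(M_n)>0$, the event in the theorem does not occur. So assume that $b_1(M_n)=0$.

\vspace{10pt}

\noindent\textit{Claim:} For each $i$ there are an index $j(i)$ and a sign $\sigma_i$, not depending on any of the bits, such that changing $\epsilon_{i,j(i)}$ from 0 to 1 always increases $\sigma_i\Phi(M_n)$ by at least 1.

\vspace{10pt}

\noindent\textit{Proof of claim.} For any $j$, we can write $w_n=u\,\tau_j^{q\epsilon_{i,j}}v$, where $u$ and $v$ are the products of everything before and after this factor. By (\ref{eq:shift}),
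$$M_n\cong u^{-1}V\cup_\Sigma\tau_j^{q\epsilon_{i,j}}(vW).$$
The handlebodies $u^{-1}V$ and $vW$ depend on $j$ and on the other bits. However, the actions of $u$ and $v$ on $\mcH$ do not. So the transverse pair $\mcL_i=(u^{-1}L_V,vL_W)$ depends only on $i$. Let $j(i)$ and $\sigma_i$ be the index and sign that Proposition \ref{prop:monotone} assigns to $\mcL_i$. That proposition applies to all handlebodies with these Lagrangians, which proves the claim.

\vspace{10pt}

Condition further on all the bits $\epsilon_{i,j}$ with $j\neq j(i)$. Then $\Phi(M_n)$ is a function of $m$ independent uniform bits, and by the claim it satisfies the hypothesis of Lemma \ref{lem:erdos}. So the conditional probability that $|\Phi(M_n)|\leq t$ is at most $(2t+1)/\sqrt m$.

By (\ref{eq:dim}), the event in the theorem implies that $|\Phi(M_n)|\leq t$. Together with (\ref{eq:cheb}), this bounds its probability by
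$$\frac4{\delta N}+\frac{2t+1}{\sqrt{\delta N/2}}.$$
Since $N\geq n/(2pJ)$, this is at most $C(1+t)/\sqrt n$ for a constant $C$ that depends only on $\mu$. The statement about L-spaces is the case $t=0$.
\end{proof}

The proof above uses many twists, and it needs an invariant that is monotone in each of them. Without such an invariant we can instead use one long twist. The next theorem turns any uniform statement about twisting along a diskbusting curve into a statement about random splittings.

\begin{thm}\label{thm:transfer}
Let $\mcP$ be a property of closed 3-manifolds and let $\gamma$ be an essential separating curve. Suppose there is a constant $C_1$ such that, whenever $\gamma$ is diskbusting on both $V'$ and $W'$, the manifold $V'\cup_\Sigma\tau_\gamma^kW'$ has $\mcP$ for all but at most $C_1$ integers $k$. If $\mu$ is admissible with finite support, then $M_n$ has $\mcP$ with probability tending to one.
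\end{thm}
\begin{proof}
Choose $p$ and $q$ for $\tau_\gamma$ as in Lemma \ref{lem:powers}. Fix positive integers $K$ and $A$, and let $\upsilon$ be the uniform measure on $\{\tau_\gamma^{qk}:0\leq k<K\}$. Its support is contained in that of $\mu^{*pK}$. Let $\delta$ be as in Definition \ref{def:special}. It depends on $K$, but not on $A$ or $n$.

For large $n$, choose $A$ consecutive blocks of length $pK$ in the middle third of the walk, and sample them as in Definition \ref{def:special}. Let $u_i$ and $v_i$ be the products of all the steps before and after the $i$th block. Call this block \emph{good} if $\gamma$ is diskbusting on both $u_i^{-1}V$ and $v_iW$. Each of $u_i$ and $v_i$ has the law of a random walk of length at least $\lfloor n/3\rfloor$. So by Lemma \ref{lem:diskbusting}, the probability $\eta_n$ that one of the $A$ blocks is not good tends to zero.

Suppose that the $i$th block is the first special one, and condition on $u_i$ and $v_i$. By (\ref{eq:shift}),
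$$M_n\cong u_i^{-1}V\cup_\Sigma\tau_\gamma^{qk}(v_iW),$$
and $k$ is still uniform in $\{0,\dots,K-1\}$. If the block is good, then $\mcP$ fails with conditional probability at most $C_1/K$. Hence
$$\Prob(M_n\text{ does not have }\mcP)\leq(1-\delta)^A+\eta_n+\frac{C_1}K.$$
Let $n\to\infty$, then $A\to\infty$, and finally $K\to\infty$.
\end{proof}

\section{Extending Kronheimer and Mrowka's Result}\label{sec:km}

Kronheimer and Mrowka \cite{KM1} proved that $1/k$ surgery on a nontrivial knot in $S^3$, with $k\neq0$, always yields a manifold with an irreducible $SU(2)$ representation. Lin \cite{Lin} used their method to compare two surgeries on one knot, and versions for knots in other manifolds appear in \cite{LPZ}. We apply the same method to a separating curve on a Heegaard surface, in order to verify the hypothesis of Theorem \ref{thm:transfer}.

For $\theta\in\R$, let $r(\theta)\in SU(2)$ be the diagonal matrix with entries $e^{i\theta}$ and $e^{-i\theta}$. Recall that a representation in $SU(2)$ is irreducible exactly when its image is not abelian.

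\begin{thm}\label{thm:KM}
\textnormal{(Kronheimer-Mrowka \cite{KM1}, \cite{KM2}).} Let $E$ be a compact oriented 3-manifold whose boundary is a torus, and let $m,l$ be a basis of $\pi_1(\partial E)$ such that $l$ bounds an oriented surface in $E$. Suppose the Dehn filling $Z$ of $E$ along $l$ is irreducible. Then for every smooth, odd, $2\pi$-periodic function $\phi\colon\R\to(-\pi,\pi)$, there are $\rho\colon\pi_1(E)\to SU(2)$ and $\alpha\in\R$ with
$$\rho(m)=r(\alpha),\qquad\rho(l)=r(\pi+\phi(\alpha)).$$
\end{thm}

This statement combines two of their results. The surface bounded by $l$ caps off to a closed surface in $Z$ that meets the core of the filling solid torus once. So the $SO(3)$ bundle whose class $w_2$ is dual to this core is admissible, and its instanton Floer homology is nonzero by Theorem 7.21 of \cite{KM2}. In \cite{KM1}, they construct a holonomy perturbation, supported in the solid torus, whose critical points are given by the representations above. An abelian representation sends $l$ to the identity, so the bound $|\phi|<\pi$ rules out reducible critical points as $\phi$ is scaled to zero. If there were no critical points, the Floer homology would vanish.

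To see that $Z$ is irreducible in our situation, we use the handle addition theorem.

\begin{thm}\label{thm:jaco}
\textnormal{(Jaco \cite{Ja}, Casson-Gordon \cite{CG}).} Let $H$ be a handlebody of genus at least two, and suppose $\gamma$ is diskbusting on $H$. Then the manifold $H[\gamma]$ obtained by attaching a 2-handle along $\gamma$ is irreducible and has incompressible boundary.
\end{thm}

\begin{thm}\label{thm:two}
Suppose the separating curve $\gamma$ is diskbusting on both $V$ and $W$, and let $Y_k=V\cup_\Sigma\tau_\gamma^kW$. Then $\pi_1(Y_k)$ has an irreducible representation in $SU(2)$ for all but at most two integers $k$.
\end{thm}
\begin{proof}
Suppose, to the contrary, that there are three exceptions. Two of them differ by at least 2. After replacing $W$ by its image under a power of $\tau_\gamma$, which does not affect the hypothesis, we may assume that $Y_0$ and $Y_k$ are exceptions and that $k\geq2$.

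Let $E$ be the exterior of $\gamma$ in $Y_0$, with meridian $m$ and Seifert longitude $l$. By Remark \ref{rmk:surgery}, $Y_0$ and $Y_k$ are the fillings of $E$ along $m$ and $ml^k$. The filling along $l$ is
$$Z=V[\gamma]\cup W[\gamma],$$
where the two pieces are glued along their boundaries. By Theorem \ref{thm:jaco}, both pieces are irreducible and have incompressible boundary. So $Z$ is irreducible and Theorem \ref{thm:KM} applies.

Let $\mcS\subset(\R/2\pi\Z)^2$ be the set of pairs $(\alpha,\beta)$ for which some $\rho\colon\pi_1(E)\to SU(2)$ has $\rho(m)=r(\alpha)$ and $\rho(l)=r(\beta)$. This set is compact. Conjugating $\rho$ shows that $\mcS$ is invariant under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$. Intersection with a Seifert surface modulo 2 gives a character $\pi_1(E)\to\{\pm1\}$ with $m\mapsto-1$ and $l\mapsto1$. Multiplying $\rho$ by this character shows that $\mcS$ is also invariant under $(\alpha,\beta)\mapsto(\alpha+\pi,\beta)$.

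\vspace{10pt}

\noindent\textit{Claim:} If $(\alpha,\beta)\in\mcS$ and $\beta\notin2\pi\Z$, then neither $\alpha$ nor $\alpha+k\beta$ lies in $\pi\Z$.

\vspace{10pt}

\noindent\textit{Proof of claim.} Otherwise, after adding $\pi$ to $\alpha$ if necessary, one of them lies in $2\pi\Z$. The corresponding $\rho$ then kills $m$ or $ml^k$, so it factors through $\pi_1(Y_0)$ or $\pi_1(Y_k)$. Its image is therefore abelian. But $l$ is a product of commutators and $\rho(l)\neq1$. This contradiction proves the claim.

\vspace{10pt}

Let $\Gamma$ be the path consisting of the segment $\beta=\pi-\alpha/k$ for $0\leq\alpha\leq\pi$, followed by the vertical segment from $(\pi,\pi-\pi/k)$ to $(\pi,\pi)$. On the first segment $\alpha+k\beta=k\pi$, and on the second $\alpha=\pi$. Since $k\geq2$, we have $\pi/2\leq\beta\leq\pi$ along $\Gamma$. So by the claim $\Gamma$ misses $\mcS$, and by compactness a neighborhood of $\Gamma$ does too.

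For small $\varepsilon>0$, choose a smooth, odd, $2\pi$-periodic function $\phi$ such that $\phi(\alpha)=-\alpha/k$ on $[0,\pi-\varepsilon]$, and $-\pi/k\leq\phi\leq0$ on $[\pi-\varepsilon,\pi]$. If $\varepsilon$ is small enough, the graph of $\pi+\phi$ over $[0,\pi]$ lies in this neighborhood. By the first symmetry of $\mcS$, the graph over $[-\pi,0]$ also misses $\mcS$. This contradicts Theorem \ref{thm:KM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mcP$ be the property that the fundamental group has an irreducible representation in $SU(2)$, and let $\gamma$ be any essential separating curve. By Theorem \ref{thm:two}, the hypothesis of Theorem \ref{thm:transfer} holds with $C_1=2$.
\end{proof}

We close with three observations.

\vspace{5pt}

\textit{1. The results apply to random integer homology spheres.}

\vspace{5pt}

Take $V\cup_\Sigma W=S^3$, and let the support of $\mu$ generate the Torelli group as a semigroup. Then every $M_n$ is an integer homology sphere, and Theorem \ref{thm:A} gives $\Prob(\dim\red(M_n)\leq t)\leq C(1+t)/\sqrt n$. This does not follow from the distribution of the Casson invariant alone, since an L-space satisfies $\lambda=-\bar d/2$ and both sides vary along the walk.

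\vspace{5pt}

\textit{2. The high distance splittings obtained from separating twists have irreducible $SU(2)$ representations.}

\vspace{5pt}

The curves used in \cite{Yo} to raise the distance of a splitting are diskbusting on both handlebodies. When such a curve is separating, Theorem \ref{thm:two} applies to all but at most two of the resulting manifolds, whatever the original splitting is.

\vspace{5pt}

\textit{3. Taut foliations and the true rate of decay remain open.}

\vspace{5pt}

Given Theorems \ref{thm:maher} and \ref{thm:A}, the L-space conjecture predicts that a random 3-manifold has a co-orientable taut foliation. We have not proved this. By Theorem \ref{thm:transfer}, it would be enough to bound uniformly the number of integers $k$ for which the manifold $Y_k$ of Theorem \ref{thm:two} has no such foliation. Li and Roberts \cite{LiR} construct taut foliations in the $1/k$ surgeries on a nontrivial knot in $S^3$ for all large $|k|$, but their threshold depends on the knot. We also expect the probability of an L-space to decay exponentially. Our proof uses only the vanishing of one Euler characteristic, and it does not give more than $n^{-1/2}$.

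\begin{thebibliography}{99}

\bibitem{BGW}
Steven Boyer, Cameron McA. Gordon, and Liam Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem{CG}
Andrew Casson and Cameron McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{Du}
Nathan Dunfield, \emph{Floer homology, group orderability, and taut foliations of hyperbolic 3-manifolds}, Geom. Topol. \textbf{24} (2020), 2075--2125.

\bibitem{DT}
Nathan Dunfield and William Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. \textbf{166} (2006), 457--521.

\bibitem{Er}
Paul Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{FM}
Benson Farb and Dan Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{HM}
Matthew Hedden and Thomas Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. \textbf{324} (2018), 1--39.

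\bibitem{He}
John Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{Ja}
William Jaco, \emph{Adding a 2-handle to a 3-manifold: an application to property R}, Proc. Amer. Math. Soc. \textbf{92} (1984), 288--292.

\bibitem{Ju}
Andr\'as Juh\'asz, \emph{A survey of Heegaard Floer homology}, New ideas in low dimensional topology, World Scientific, 2015, pp.~237--296.

\bibitem{KM1}
Peter Kronheimer and Tomasz Mrowka, \emph{Dehn surgery, the fundamental group and $SU(2)$}, Math. Res. Lett. \textbf{11} (2004), 741--754.

\bibitem{KM2}
\bysame, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010), 301--364.

\bibitem{LR}
Adam Levine and Daniel Ruberman, \emph{Generalized Heegaard Floer correction terms}, Proceedings of the G\"okova Geometry-Topology Conference 2013, 2014, pp.~76--96.

\bibitem{LiR}
Tao Li and Rachel Roberts, \emph{Taut foliations in knot complements}, Pacific J. Math. \textbf{269} (2014), 149--168.

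\bibitem{LPZ}
Tye Lidman, Juanita Pinz\'on-Caicedo, and Raphael Zentner, \emph{Toroidal integer homology three-spheres have irreducible $SU(2)$-representations}, J. Topol. \textbf{16} (2023), 344--367.

\bibitem{Lin}
Jianfeng Lin, \emph{$SU(2)$-cyclic surgeries on knots}, Int. Math. Res. Not. (2016), no.~19, 6018--6033.

\bibitem{LMW}
Alexander Lubotzky, Joseph Maher, and Conan Wu, \emph{Random methods in 3-manifold theory}, Proc. Steklov Inst. Math. \textbf{292} (2016), 118--142.

\bibitem{Ma}
Joseph Maher, \emph{Random Heegaard splittings}, J. Topol. \textbf{3} (2010), 997--1025.

\bibitem{Mo}
Shigeyuki Morita, \emph{Casson's invariant for homology 3-spheres and characteristic classes of surface bundles I}, Topology \textbf{28} (1989), 305--323.

\bibitem{NW}
Yi Ni and Zhongtao Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{OS1}
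Peter Ozsv\'ath and Zolt\'an Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem{OS2}
\bysame, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. (2) \textbf{159} (2004), 1159--1245.

\bibitem{OS3}
\bysame, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{Ru}
Raif Rustamov, \emph{Surgery formula for the renormalized Euler characteristic of Heegaard Floer homology}, 2004, arXiv:math/0409294.

\bibitem{Wa}
Kevin Walker, \emph{An extension of Casson's invariant}, Annals of Mathematics Studies, vol. 126, Princeton University Press, 1992.

\bibitem{Yo}
Michael Yoshizawa, \emph{High distance Heegaard splittings via Dehn twists}, Algebr. Geom. Topol. \textbf{14} (2014), 979--1004.

\end{thebibliography}

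\end{document}
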